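\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cube}{\{0,1\}^d}

\title{A Short Proof That Linearity Is Testable\\ with Online Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kalemaj, Raskhodnikova, and Varma
that linearity can be tested against an adversary that erases $t$ function values after
each query. Our tester queries random points $x_0,\dots,x_m$ and then the XOR of $x_0$
with a uniformly random subset of the others; it does this twice. Its soundness is a
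one-line Fourier identity. Its resilience holds because the last query of a round is
uniform on an affine subspace. The proof has no case analysis, no condition on the size or
parity of the subset, and no requirement that subset sums be distinct. It also yields the
stronger results of later work: the optimal query complexity $O(\log t+1/\eps)$, nearly the
full range of $t$, and resilience to corruptions.
\end{abstract}

\section{Introduction}

We revisit linearity testing in the online-erasure model of Kalemaj, Raskhodnikova, and
Varma~\cite{KRV23}. The model describes data whose holder reacts to an inspection by
withdrawing parts of it. An algorithm queries a function $f\colon\cube\to\{0,1\}$ through a
\emph{$t$-online-erasure oracle}, where $t$ is a positive integer. Each time it has answered
a query, the oracle may erase up to $t$ points, and later queries to those points return
$\perp$. The oracle knows $f$, the algorithm, and everything that has happened so far, but
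it cannot foresee the algorithm's coins.

The function $f$ is \emph{linear} if it equals $\ell_a(x)=\sum_i a[i]x[i]$ for some
$a\in\cube$. It is \emph{$\eps$-far} from linear if it disagrees with each $\ell_a$ on at
least an $\eps$ fraction of $\cube$. Function values are added mod~2, the symbol $\oplus$
is bitwise XOR, and logarithms are base~2. A \emph{$t$-online-erasure-resilient
$\eps$-tester} must accept linear functions and reject $\eps$-far functions, each with
probability at least $2/3$, whatever the oracle does. It has \emph{1-sided error} if it
never rejects a linear function, and it is \emph{nonadaptive} if its queries do not depend
on the answers.

The test of Blum, Luby, and Rubinfeld~\cite{BLR93} checks that $f(x)+f(y)=f(x\oplus y)$ for
random $x$ and $y$. It fails already for $t=1$, because the oracle can erase $x\oplus y$ in
time. The remedy found in~\cite{KRV23} is to query a \emph{reserve} of random points and
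then the XOR of a random part of the reserve. Two things must then be proved: that the check
is likely to expose a violation of linearity, and that the XOR is unlikely to be erased. We
choose the random part so that each takes a few lines.

\subparagraph*{Comparison to earlier proofs.}
The proof in~\cite{KRV23} combines two testers. One uses a Fourier analysis of XORs of even
size and the work investment strategy of~\cite{BRY14}. The other uses a second-moment bound
on the number of violating pairs. Ben-Eliezer, Kelman, Meir, and
Raskhodnikova~\cite{BKMR24} sharpened the analysis of even XORs and obtained the optimal
$O(\log t+1/\eps)$ queries when $t\log^2t=O(\eps^{2.5}2^{d/2})$.

The simplest earlier proof we know, and the closest to ours, is that of Arora, Kelman, and
Meir~\cite{AKM25}. It simplifies~\cite{BKMR24} and extends the range to
$t=O(\min(\eps^2,d^{-2})\,2^d)$. It takes a reserve of size $m=\Theta(\log t+1/\eps)$ and
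has two cases. If $m\le d/3$, it queries the XOR of half of the reserve, invokes the
soundness lemma of~\cite{BKMR24}, and bounds three bad events, one of which is that two of
the $\binom{m}{m/2}$ possible XORs coincide. If $m>d/3$, it switches to the sample-based
tester of Goldreich and Ron~\cite{GR16}. The second case arises even in the range
of~\cite{KRV23}, where $1/\eps$ can be exponential in $d$, so that the XORs cannot all be
distinct.

Two generalizations are known. The homomorphism tester of Kelman, Meir, Nayak, and
Raskhodnikova~\cite{KMNR25} keeps the two cases of~\cite{AKM25}. The Reed--Muller tester of
Kelman, Meir, and Zheng~\cite{KMZ26}, which improves on Minzer and Zheng~\cite{MZ24}, is
analyzed by induction on the dimension with a hyperplane agreement lemma.

\subsection{Our results}

Our goal is the main theorem of~\cite{KRV23}.

\begin{theorem}[{\cite[Theorem 1.1]{KRV23}}]\label{thm:krv}
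There is a constant $c_0\in(0,1)$ such that, for all $t\le c_0\,\eps^{5/4}\,2^{d/4}$,
linearity of functions $f\colon\cube\to\{0,1\}$ has a 1-sided error, nonadaptive,
$t$-online-erasure-resilient $\eps$-tester with query complexity
$O\big(\min\big(\frac1\eps\log\frac t\eps,\frac t\eps\big)\big)$.
\end{theorem}

It is no harder to prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $d,t\in\mathbb{N}$ and $\eps\in(0,1)$ satisfy
$t\,(\log t+1/\eps)^2\le 10^{-5}\cdot 2^d$. Then linearity of functions
$f\colon\cube\to\{0,1\}$ has a 1-sided error, nonadaptive, $t$-online-erasure-resilient
$\eps$-tester that makes at most $66(\log t+1/\eps)$ queries.
\end{theorem}

Up to constants, Theorem~\ref{thm:main} is the linearity tester theorem
of~\cite[Theorem 1.1]{AKM25} for erasures; corruptions are treated in
Section~\ref{sec:corruptions}. The query complexity is optimal, by the $\Omega(\log t)$ lower
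bound of~\cite{KRV23} and the standard $\Omega(1/\eps)$ lower bound. Our contribution is the
proof. The only facts it assumes are the Fourier expansion and Parseval's identity.

\subsection{The ideas behind our tester}

We put one point $x_0$ in the XOR unconditionally, and we toss a fair coin for each of the
other points $x_1,\dots,x_m$. This choice serves both halves of the proof.

In the Fourier expansion of the test, the point $x_0$ turns each Fourier coefficient into
its square, and the squares sum to $1$. Each coin contributes the average of $1$ and the
coefficient, which is exactly the agreement of $f$ with the corresponding linear function.
Agreements lie in $[0,1-\eps]$, so no negative terms arise. Negative terms are the reason
that earlier testers need XORs of even size.

The coins also make the XOR uniform on the affine subspace
$x_0\oplus\operatorname{span}(x_1,\dots,x_m)$, whether or not the $x_i$ are linearly
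independent. Hence no point that the oracle might erase is more likely to be queried than
$x_0$ itself. The probability that the XOR equals $x_0$ does not involve the oracle and is
immediate to compute. This replaces the distinctness argument, and with it the second tester.

\subparagraph*{Ideas taken from earlier work.}
The reserve is from~\cite{KRV23}. Bounding the probability of a violation and the
probability of an erasure separately follows~\cite{BKMR24,MZ24}. Making a query uniform on a
random subspace in order to evade erasures is the principle of~\cite{MZ24,KMZ26}, and a
general notion of unpredictable queries is developed in~\cite{KMNR25}.
Lemma~\ref{lem:violation} is a variant of the Fourier analysis of Bellare et
al.~\cite{BCHKS96}, and the coins act as the laziness of a random walk, a standard way to
remove negative eigenvalues. Tests with random coefficients appear in~\cite{KMNR25,MR25},
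and Mittal and Roy~\cite{MR25} analyze homomorphism tests through powers of agreements. We
have not seen the test below, or the comparison with $x_0$ in Lemma~\ref{lem:erasure}, in the
work on online erasures.

\subsection{Conclusions and open questions}

Optimal linearity testing with online erasures takes little more than the textbook analysis
of the test of~\cite{BLR93}. Two questions remain.
\begin{itemize}
\item Is there a comparably direct analysis of an online-erasure-resilient quadraticity
tester, without the induction of~\cite{KMZ26}?
\item Can the case analysis also be removed from homomorphism testing over arbitrary finite
groups~\cite{KMNR25}?
\end{itemize}

\section{An online-erasure-resilient linearity tester}

In this section, we analyze Algorithm~\ref{alg:tester} and prove Theorems~\ref{thm:main}
and~\ref{thm:krv}.

\begin{algorithm}[ht]
\caption{A Two-Round Linearity Tester}\label{alg:tester}
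\begin{algorithmic}[1]
\Require $\eps\in(0,1)$, $t\in\mathbb{N}$, and a $t$-online-erasure oracle for
$f\colon\cube\to\{0,1\}$.
\State Let $m=\lceil 2\log t+30/\eps\rceil$.
\For{each of two rounds}
\State Sample and query independent uniform points $x_0,x_1,\dots,x_m\in\cube$, one at a time.
\State Sample a uniform subset $S\subseteq[m]$ and query
$y=x_0\oplus\bigoplus_{i\in S}x_i$.
\EndFor
\State \textbf{Reject} if, in some round, no answer is $\perp$ and
$f(y)\ne f(x_0)+\sum_{i\in S}f(x_i)$.\label{step:check}
\State \textbf{Accept} otherwise.
\end{algorithmic}
\end{algorithm}

The algorithm makes $q=2(m+2)$ queries. Call a round \emph{violating} if
$f(y)\ne f(x_0)+\sum_{i\in S}f(x_i)$ for the true values of $f$. This event depends only on
the coins of that round, and not on the oracle.

\begin{lemma}[Violations are likely]\label{lem:violation}
If $f$ is $\eps$-far from linear, then each round fails to be violating with probability at
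most $\frac12+\frac12(1-\eps)^m$.
\end{lemma}

\begin{lemma}[Erased queries are unlikely]\label{lem:erasure}
For every strategy of the oracle, the probability that some query is answered with $\perp$
is at most $qt\,(q\cdot2^{-d}+2\cdot2^{-m})$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:violation}}

Let $g=(-1)^f$, $\chi_a=(-1)^{\ell_a}$, and $\widehat g(a)=\E_x[g(x)\chi_a(x)]$. We use the
Fourier expansion $g=\sum_a\widehat g(a)\chi_a$ and Parseval's identity
$\sum_a\widehat g(a)^2=1$ (see, e.g., \cite[Chapter~1]{OD14}).

\begin{proof}[Proof of Lemma~\ref{lem:violation}]
Let $s_i\in\{0,1\}$ indicate whether $i\in S$. The variable
$Z=g(y)\,g(x_0)\prod_{i=1}^m g(x_i)^{s_i}$ is $-1$ if the round is violating and $1$
otherwise, so the probability in question is $\frac12+\frac12\E[Z]$. Substitute
$g(y)=\sum_a\widehat g(a)\,\chi_a(x_0)\prod_{i=1}^m\chi_a(x_i)^{s_i}$. Since all the $x_i$
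and $s_i$ are independent and uniform,
\[
\E[Z]=\sum_a\widehat g(a)\;\E\big[g(x_0)\chi_a(x_0)\big]
\prod_{i=1}^m\E\Big[\big(g(x_i)\chi_a(x_i)\big)^{s_i}\Big]
=\sum_a\widehat g(a)^2\Big(\frac{1+\widehat g(a)}{2}\Big)^{m}.
\]
Now $\frac{1+\widehat g(a)}2=\Pr_x[f(x)=\ell_a(x)]\in[0,1-\eps]$, so Parseval's identity
gives $\E[Z]\le(1-\eps)^m$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:erasure}}

\begin{proof}[Proof of Lemma~\ref{lem:erasure}]
At most $qt$ points are erased at any time. Each $x_i$ is uniform and independent of the
past, so it is erased when queried with probability at most $qt\cdot2^{-d}$.

For the query $y$, condition on the history $H$ up to the moment just before $S$ is sampled.
This fixes $x_0,\dots,x_m$ and the set $E$ of erased points. The map
$(s_1,\dots,s_m)\mapsto\bigoplus_i s_ix_i$ is linear, so given $H$, the point $y$ is uniform
on $x_0\oplus\operatorname{span}(x_1,\dots,x_m)$. This set contains $x_0$, and therefore
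$\Pr[y\in E\mid H]\le qt\cdot\Pr[y=x_0\mid H]$. Averaging over $H$,
\[
\Pr[y\in E]\;\le\; qt\cdot\Pr\Big[\bigoplus_{i\in S}x_i=0\Big]\;\le\; qt\,(2^{-m}+2^{-d}),
\]
because $S$ is empty with probability $2^{-m}$, and the XOR is uniform on $\cube$ for each
fixed nonempty~$S$. A union bound over the $q$ queries, two of which are of the form $y$,
completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:krv}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:tester} is nonadaptive, always accepts a linear function, and makes
$q\le4\log t+60/\eps+6\le66(\log t+1/\eps)$ queries. By the assumption on $t$, we have
$q^2t\,2^{-d}\le66^2\cdot10^{-5}<0.044$. Since $t\le2^{m/2}$ and $m\ge30$, we have
$2qt\,2^{-m}\le4(m+2)\,2^{-m/2}\le2^{-8}$. So, by Lemma~\ref{lem:erasure}, the algorithm
sees $\perp$ with probability less than $0.05$.

Suppose $f$ is $\eps$-far from linear. The two rounds use independent coins and
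$(1-\eps)^m\le e^{-30}$. By Lemma~\ref{lem:violation}, the probability that neither round is
violating is at most $(\frac12+\frac12e^{-30})^2<0.26$. The algorithm accepts only if it sees
$\perp$ or neither round is violating, which has probability less than $0.31<1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:krv}]
Take $c_0=1/20$. We may assume $\eps\le1/2$, since otherwise no function is $\eps$-far from
linear and the tester can simply accept.\footnote{A uniformly random linear function differs
from $f$ at each nonzero point with probability $1/2$. So some linear function differs from
$f$ on at most $2^{d-1}-1$ nonzero points, and hence on at most half of the domain.} Since
$1+\log t\le t$ for every positive integer $t$,
\[
\log t+\frac1\eps\;\le\;\frac{1+\log t}{\eps}\;\le\;
\min\Big(\frac1\eps\log\frac t\eps,\ \frac t\eps\Big).
\]
In particular,
$t(\log t+1/\eps)^2\le t^3/\eps^2\le t^4/\eps^5\le c_0^4\,2^d\le10^{-5}\cdot2^d$. Thus
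Theorem~\ref{thm:main} applies and gives the required query complexity.
\end{proof}

\section{Testing in the presence of online corruptions}\label{sec:corruptions}

In this section, we observe that the same analysis handles the stronger adversaries
of~\cite{KRV23,BKMR24}. A \emph{corruption} oracle overwrites values instead of erasing
them. A \emph{budget-managing} oracle may save up its allowance: the only constraint is that
after $j$ queries it differs from $f$ on at most $jt$ points.

\begin{corollary}
Under the assumption of Theorem~\ref{thm:main}, Algorithm~\ref{alg:tester}, with
Step~\ref{step:check} applied to the answers received, is an $\eps$-tester for linearity
against every budget-managing erasure or corruption oracle. For erasures, it has 1-sided
error.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{lem:erasure}, let $E$ be the set of points on which the oracle
currently differs from $f$. That proof uses only that $|E|\le qt$ and that $E$ is determined
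before the next random choice. Hence, with probability at least $0.95$, every answer is the
true value of $f$, and then the algorithm rejects exactly when some round is violating. It
therefore errs with probability at most $0.05$ on linear functions and at most $0.31$ on
$\eps$-far functions. Erasures alone never cause a linear function to be rejected.
\end{proof}

\end{document}
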